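# Circle actions on products of projective spaces and the loop homology of complex Stiefel manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tamanoi's description of the integral Batalin–Vilkovisky algebra of a special unitary group or a complex Stiefel manifold $M$. Each monomial in the even generators is represented by a closed manifold, a product of $M$ with projective spaces, on which rotation of loops is an explicit circle action. This action adds a power sum to each generator of $H^*(M)$, and the formula for the BV operator follows from the projection formula. Groups and Stiefel manifolds are treated in one computation.

**Contents**

1. Introduction
2. Products of projective spaces in the loop algebra
3. Circle actions and the BV operator
4. The BV Lie bracket and the odd symplectic form

References

## §1 Introduction

For a closed oriented $d$-manifold $M$, Chas and Sullivan [2] made the loop homology $\mathbb H_*(LM)=H_{*+d}(LM)$ into a Batalin–Vilkovisky (BV) algebra. Its product is the graded commutative loop product, its operator $\Delta$ is induced by rotation of loops, and its Lie bracket is determined by

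$$
\Delta(ab)=\Delta(a)\,b+(-1)^{|a|}a\,\Delta(b)+(-1)^{|a|}\{a,b\}. \tag{1-1}
$$

Tamanoi [12] computed this structure over the integers for

$$
M=V_{n+1-k}(\mathbb C^{n+1})=\mathrm{SU}(n+1)/\mathrm{SU}(k),\qquad 1\le k\le n .
$$

The case $k=1$ is the group $\mathrm{SU}(n+1)$, and $k=n$ is the sphere $S^{2n+1}$. We reprove his results for all $k$ at once.

The generators $\alpha_{2i+1}$ and $e_{2j}$ below are defined in section 2, and they agree with those of [12]. Write $\alpha_I$ for a product of $|I|$ distinct $\alpha$'s, and $e_J=e_{2j_1}\cdots e_{2j_r}$ for $J=(j_1,\dots,j_r)$. Let $\partial/\partial\alpha_{2\ell+1}$ be the odd derivation acting from the left. For $k\le\ell\le n$, let $D_{2\ell}$ be the derivation of $\mathbb Z[e_{2k},\dots,e_{2n}]$ given by

$$
D_{2\ell}\,e_{2j}=e_{2j-2\ell},\qquad\text{where } e_0=1\text{ and } e_{2i}=0 \text{ for } i<k,\ i\ne0. \tag{1-2}
$$

**Theorem A** (Tamanoi [12, Theorems A and 5-1]).

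(1) *As an algebra,*
$$
\mathbb H_*(LM)=\Lambda_{\mathbb Z}(\alpha_{2k+1},\dots,\alpha_{2n+1})\otimes\mathbb Z[e_{2k},\dots,e_{2n}],\qquad |\alpha_{2i+1}|=-2i-1,\quad |e_{2j}|=2j .
$$

(2) *The BV operator is*
$$
\Delta(\alpha_Ie_J)=\sum_{\ell=k}^n\frac{\partial\alpha_I}{\partial\alpha_{2\ell+1}}\,D_{2\ell}(e_J).
$$

(3) *The BV Lie bracket is*
$$
(-1)^{|I|}\{\alpha_Ie_J,\alpha_{I'}e_{J'}\}=\Delta(\alpha_Ie_{J'})\,\alpha_{I'}e_J+(-1)^{|I|}\alpha_Ie_{J'}\,\Delta(\alpha_{I'}e_J).
$$

To describe the bracket symplectically, define $h_{2\ell}\in\mathbb Q[e_{2k},\dots,e_{2n}]$ by

$$
E(z)=1+\sum_{j=k}^ne_{2j}z^j,\qquad \log E(z)\equiv\sum_{\ell=k}^nh_{2\ell}z^\ell \pmod{z^{n+1}} . \tag{1-3}
$$

**Theorem B** (Tamanoi [12, Theorems B and 5-1]). *The $h_{2\ell}$ are primitive polynomial generators of $\mathbb Q[e_{2k},\dots,e_{2n}]\cong H_*(\Omega M;\mathbb Q)$. The odd symplectic form $\omega=\sum_{\ell=k}^n d\alpha_{2\ell+1}\wedge dh_{2\ell}$ and its Poisson bracket*

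$$
[F,F']_\omega=\sum_{\ell=k}^n\left((-1)^{|F|}\frac{\partial F}{\partial\alpha_{2\ell+1}}\frac{\partial F'}{\partial h_{2\ell}}+\frac{\partial F}{\partial h_{2\ell}}\frac{\partial F'}{\partial\alpha_{2\ell+1}}\right)
$$

*are defined over $\mathbb Z$, and $\{F,F'\}=[F,F']_\omega$ for all $F,F'\in\mathbb H_*(LM)$.*

**Corollary C.** *As BV algebras, $\mathbb H_*(LM)\otimes\mathbb Q\cong\bigotimes_{\ell=k}^n\bigl(\mathbb H_*(LS^{2\ell+1})\otimes\mathbb Q\bigr)$.*

The main content is Theorem A(2), for which two approaches are known. In [12], $\Delta$ is found in the Pontrjagin ring of $L\mathrm{SU}(n+1)$ by an induction which solves a system of differential equations. The answer is then converted to the intersection basis and projected to Stiefel manifolds.

The shorter approach is Hepworth's [5]. For a compact Lie group he expresses $\Delta$ through the coproduct of the based loop homology, the homology suspension, and the Pontrjagin action on the intersection ring. To reach Theorem A(2) from there, one shows that the suspension kills products and has primitive image, proves by an equivariant Pontrjagin–Thom argument that primitive classes act as derivations of the intersection ring, and evaluates these operators on generators. Hepworth [6, Theorem 2.1] and Menichi [8] extended the general formula to groups acting on manifolds. Mukilraj K [7] recently used Hepworth's formula to obtain integral splittings, and also gives an account of Kupers's application of it to $\mathrm{SU}(n)$.

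Our computation of $\Delta$ uses no coproduct on loop space homology, no suspension theorem, no Pontrjagin action on the intersection ring, and no passage from the group to its quotients. It rests on the fact that Bott's generating loops are homomorphisms from the circle. Because of this, $e_J$ is carried by a closed $S^1$-manifold

$$
\mathbb CP^{j_1}\times\dots\times\mathbb CP^{j_r}\times M ,
$$

and $D_{2\ell}$ is the cap product with the power sum $u_1^\ell+\dots+u_r^\ell$ of the hyperplane classes. The argument is specific to these spaces and does not replace the more general theorems of [5], [6] and [8].

Several ingredients have earlier sources. The generating loops are due to Bott [1], and products of such loops and their rotation are familiar from the theory of loop groups [10]. Lemma 2-1 is a case of a theorem of Félix and Thomas [4] (see also [8, Theorem 1]), and we include its proof. Our use of the projection formula is a finite-dimensional instance of the cap product rule in [13, Theorem A]. Finite-dimensional circle actions were used in [6] to compute $\Delta$ for $\mathbb CP^n$. What we add is the observation that the manifolds above carry the entire calculation.

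All homology and cohomology is integral unless other coefficients are shown. Our cap product conventions are $(ab)\cap x=a\cap(b\cap x)$ and $(a\times b)\cap(x\times x')=(-1)^{|b||x|}(a\cap x)\times(b\cap x')$.

Section 2 constructs the cycles and proves Theorem A(1). Section 3 computes $\Delta$. Section 4 deduces the remaining statements by algebra.

## §2 Products of projective spaces in the loop algebra

Let $G=\mathrm U(n+1)$ and $S^1=\mathbb R/\mathbb Z$. Let $\varepsilon_0,\dots,\varepsilon_n$ be the standard basis of $\mathbb C^{n+1}$, and let $\mathbb CP^j$ consist of the lines in the span of $\varepsilon_0,\dots,\varepsilon_j$. We regard $M$ as the space of orthonormal frames $v=(v_k,\dots,v_n)$, with base point $v^0=(\varepsilon_k,\dots,\varepsilon_n)$, and we fix an orientation of $M$. The group $G$ acts on $M$, with orbit map $\pi(g)=gv^0$.

For a line $\lambda\in\mathbb CP^n$, let $\gamma_\lambda(t)\in G$ be multiplication by $e^{2\pi it}$ on $\lambda$ and the identity on $\lambda^\perp$. Then

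$$
\gamma_\lambda(s+t)=\gamma_\lambda(t)\gamma_\lambda(s),\qquad g\,\gamma_\lambda(t)=\gamma_{g\lambda}(t)\,g\quad(g\in G). \tag{2-1}
$$

Let $\tau\in H^1(S^1)$ be the orientation class and $u=c_1(\mathcal O(1))\in H^2(\mathbb CP^n)$. Let $b_{2j}\in H_{2j}(\Omega G)$ be the image of $[\mathbb CP^j]$ under $\lambda\mapsto\gamma_\lambda$. Like the earlier proofs, ours starts from two classical facts.

**(F1)** ([11, Chapter IV], [9].) The ring $H^*(G)$ is exterior on primitive classes $y_1,y_3,\dots,y_{2n+1}$. The map $(t,\lambda)\mapsto\gamma_\lambda(t)$ pulls $y_{2i+1}$ back to $\tau\times u^i$. The map $\pi^*$ identifies $H^*(M)$ with the subring $\Lambda_{\mathbb Z}(y_{2k+1},\dots,y_{2n+1})$.

**(F2)** The Pontrjagin ring $H_*(\Omega M)$ is polynomial on the classes $(\Omega\pi)_*b_{2j}$, $k\le j\le n$.

For $k=1$, (F2) is Bott's theorem [1]. Indeed, under $\pi:\mathrm{SU}(n+1)\cong M$, the loop $\gamma_\lambda(t)v^0$ corresponds to Bott's loop $\gamma_\lambda(t)\gamma_{\mathbb C\varepsilon_0}(t)^{-1}$. The general case is the usual consequence. By Bott's theorem $H_*(\Omega\mathrm{SU}(n+1))$ is free over $H_*(\Omega\mathrm{SU}(k))$, so the Eilenberg–Moore spectral sequence of the principal fibration $\Omega\mathrm{SU}(n+1)\to\Omega M$ identifies $H_*(\Omega M)$ with the quotient by the first $k-1$ generators.

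For a sequence $J=(j_1,\dots,j_r)$ with $0\le j_a\le n$, put

$$
N_J=\mathbb CP^{j_1}\times\dots\times\mathbb CP^{j_r}\times M,
$$

and define $f_J:N_J\to LM$ by

$$
f_J(\lambda_1,\dots,\lambda_r,v)(t)=\gamma_{\lambda_1}(t)\cdots\gamma_{\lambda_r}(t)\,v .
$$

The empty sequence gives the inclusion $c:M\to LM$ of constant loops. Our generators are

$$
\alpha_{2i+1}=c_*(y_{2i+1}\cap[M])\quad(k\le i\le n),\qquad e_{2j}=(f_{(j)})_*[N_{(j)}]\quad(0\le j\le n).
$$

We write $y_I$ for the monomial in the $y$'s corresponding to $\alpha_I$, and also for its pullback to $N_J$.

**Lemma 2-1.** *For all $I$ and $J$, we have $\alpha_Ie_J=(f_J)_*(y_I\cap[N_J])$.*

*Proof.* Define $\Theta:\Omega G\times M\to LM$ by $\Theta(g,v)(t)=g(t)v$. This is a map of fibrations over $M$.

The loop product is the Gysin map over the diagonal of $M$ followed by concatenation [3]. Its sign is normalized so that on constant loops it is Poincaré dual to the cup product. The Gysin map is natural for maps of fibrations over $M\times M$, and on $(\Omega G\times M)^2$ it acts only on the factor $M\times M$. Moreover, the concatenation of $\Theta(g,v)$ and $\Theta(g',v)$ is $\Theta(g*g',v)$. Hence, for $b,b'\in H_*(\Omega G)$ of even degree and $y,y'\in H^*(M)$,

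$$
\Theta_*\bigl(b\times(y\cap[M])\bigr)\cdot\Theta_*\bigl(b'\times(y'\cap[M])\bigr)=\Theta_*\bigl(bb'\times(yy'\cap[M])\bigr).
$$

It follows that

$$
\alpha_Ie_J=\Theta_*\bigl(b_{2j_1}\cdots b_{2j_r}\times(y_I\cap[M])\bigr). \tag{2-2}
$$

Concatenation in $\Omega G$ is homotopic to pointwise multiplication, so the right side is $(f_J)_*(y_I\cap[N_J])$. ∎

*Proof of Theorem A(1).* The classes $\alpha_{2i+1}$ satisfy the exterior relations because the $y_{2i+1}$ do. So it suffices to show that the monomials in the stated generators form a basis.

The manifold $M$ is simply connected and has free homology. On the $E^2$-terms of the Serre spectral sequences, $\Theta$ therefore induces

$$
1\otimes(\Omega\pi)_*:H_*(M)\otimes H_*(\Omega G)\longrightarrow H_*(M)\otimes H_*(\Omega M).
$$

The first spectral sequence belongs to a product and collapses. The map is onto by (F2), so the second also collapses. By (2-2), (F1) and (F2), the monomials represent a basis of its $E^\infty$-term. They are thus a basis of $H_*(LM)$. ∎

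The next lemma shows that the classes $e_{2j}$ with $j<k$ have the values assigned to them in (1-2).

**Lemma 2-2.** *We have $e_0=1$, and $e_{2j}=0$ for $0<j<k$.*

*Proof.* Put $m=n+1-k$. The $m$ independent linear forms $\langle\,\cdot\,,v_i\rangle$ define a section of $\mathcal O(1)^{\oplus m}$ over $\mathbb CP^n\times M$ which is transverse to zero. Its zero set

$$
Z=\{(\lambda,v):\lambda\perp v_k,\dots,v_n\}
$$

is therefore Poincaré dual to $u^m$. For $j<k$ we have $n-j\ge m$, so $[\mathbb CP^j\times M]=u^{n-j}\cap[\mathbb CP^n\times M]$ comes from $H_*(Z)$.

On $Z$ we have $\gamma_\lambda(t)v=v$, that is, $f_{(n)}=c\circ\mathrm{pr}_M$. Hence $e_{2j}=c_*(\mathrm{pr}_M)_*[\mathbb CP^j\times M]$. This equals the unit $c_*[M]$ if $j=0$, and vanishes if $j>0$. ∎

**Remark.** The following comparison is not needed in the proofs. The basis of [12] consists of images of classes $x\times[\mathbb CP^{j_1}\times\dots\times\mathbb CP^{j_r}]$, with $x\in H_*(\mathrm{SU}(n+1))$, under a map homotopic to

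$$
(g,\lambda_1,\dots,\lambda_r)\longmapsto g\gamma_{\lambda_1}(t)\cdots\gamma_{\lambda_r}(t)v^0=f_{(n,\dots,n)}(g\lambda_1,\dots,g\lambda_r,gv^0)(t).
$$

Since $\mathrm{SU}(n+1)$ is 2-connected, replacing each $g\lambda_a$ by $\lambda_a$ does not change the pullbacks of the generators of $H^*((\mathbb CP^n)^r\times M)$. It therefore does not change the map on homology. When $\pi_*x=y_I\cap[M]$, the class in [12] is thus our $\alpha_Ie_J$.

## §3 Circle actions and the BV operator

The $e_{2j}$ commute, so we may list the factors of a monomial $e_J$ in the order $k\le j_1\le\dots\le j_r\le n$. Fix such a $J$ and write $N=N_J$, $f=f_J$. For given lines $\lambda_1,\dots,\lambda_r$, put $g_a(s)=\gamma_{\lambda_1}(s)\cdots\gamma_{\lambda_a}(s)$ and $g_0(s)=1$.

**Lemma 3-1.** *The formula*

$$
\rho(s;\lambda_1,\dots,\lambda_r,v)=\bigl(g_0(s)\lambda_1,\ \dots,\ g_{r-1}(s)\lambda_r,\ g_r(s)v\bigr)
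$$

*defines a map $\rho:S^1\times N\to N$ with $\rho(0,x)=x$ and $f(\rho(s,x))(t)=f(x)(s+t)$.*

*Proof.* The transformation $\gamma_\lambda(s)$ preserves every subspace containing $\lambda$. Since $J$ is nondecreasing, $g_{a-1}(s)$ preserves $\mathbb CP^{j_a}$. So $\lambda_a'=g_{a-1}(s)\lambda_a$ lies in $\mathbb CP^{j_a}$, and $\rho$ is well defined. Clearly $\rho(0,x)=x$.

By (2-1),

$$
g_{a-1}(s)\,\gamma_{\lambda_a}(s+t)=\gamma_{\lambda_a'}(t)\,g_a(s).
$$

Applying this for $a=1,\dots,r$ in turn gives $g_r(s+t)=\gamma_{\lambda_1'}(t)\cdots\gamma_{\lambda_r'}(t)\,g_r(s)$. Now apply both sides to $v$. ∎

The map $\rho$ is a circle action, although we need only the properties stated in the lemma.

*Proof of Theorem A(2).* Let $u_a\in H^2(N)$ be the hyperplane class of the $a$-th factor, and put $p_\ell=u_1^\ell+\dots+u_r^\ell$.

By (F1), the action map $G\times M\to M$ pulls $y_{2\ell+1}$ back to $y_{2\ell+1}\times1+1\times y_{2\ell+1}$. Indeed, after the injection $(1\times\pi)^*$ this is the primitivity of $y_{2\ell+1}$. The $M$-coordinate of $\rho$ is $\gamma_{\lambda_1}(s)\cdots\gamma_{\lambda_r}(s)v$, so each of the $r$ factors contributes one term $\tau\times u_a^\ell$:

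$$
\rho^*y_{2\ell+1}=1\times y_{2\ell+1}+\tau\times p_\ell .
$$

Multiplying these identities and using $\tau^2=0$, we obtain

$$
\rho^*y_I=1\times y_I+\tau\times w,\qquad w=\sum_{\ell=k}^n\frac{\partial y_I}{\partial y_{2\ell+1}}\,p_\ell .
$$

The class $\rho_*([S^1]\times[N])$ vanishes, because its degree exceeds $\dim N$. The projection formula gives

$$
0=\rho_*\bigl(\rho^*y_I\cap([S^1]\times[N])\bigr)=(-1)^{|I|}\Bigl(\rho_*\bigl([S^1]\times(y_I\cap[N])\bigr)-w\cap[N]\Bigr).
$$

Apply $f_*$. By Lemmas 2-1 and 3-1, the first term in the parentheses becomes $\Delta(\alpha_Ie_J)$. Thus

$$
\Delta(\alpha_Ie_J)=f_*(w\cap[N]).
$$

Finally, capping $[N]$ with $u_a^\ell$ replaces the factor $\mathbb CP^{j_a}$ by $\mathbb CP^{j_a-\ell}$, and gives zero if $j_a<\ell$. By Lemma 2-1,

$$
f_*(w\cap[N])=\sum_{\ell=k}^n\frac{\partial\alpha_I}{\partial\alpha_{2\ell+1}}\sum_{a=1}^re_{2j_1}\cdots e_{2j_a-2\ell}\cdots e_{2j_r}.
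$$

By (1-2) and Lemma 2-2, the inner sum is $D_{2\ell}(e_J)$. ∎

## §4 The BV Lie bracket and the odd symplectic form

Write $\partial_\ell=\partial/\partial\alpha_{2\ell+1}$. Extend $\partial_\ell$ and $D_{2\ell}$ to derivations of $\mathbb H_*(LM)$ by letting them vanish on the $e$'s and on the $\alpha$'s, respectively. Theorem A(2) says that $\Delta=\sum_\ell\partial_\ell D_{2\ell}$.

*Proof of Theorem A(3).* Expand $\Delta(FF')$ using the Leibniz rules for the odd derivations $\partial_\ell$ and the even derivations $D_{2\ell}$. Comparison with (1-1) gives

$$
(-1)^{|F|}\{F,F'\}=\sum_{\ell=k}^n\Bigl(\partial_\ell F\cdot D_{2\ell}F'+(-1)^{|F|}D_{2\ell}F\cdot\partial_\ell F'\Bigr). \tag{4-1}
$$

For $F=\alpha_Ie_J$ and $F'=\alpha_{I'}e_{J'}$, the first terms add up to $\Delta(\alpha_Ie_{J'})\,\alpha_{I'}e_J$. The second terms add up to $(-1)^{|I|}\alpha_Ie_{J'}\,\Delta(\alpha_{I'}e_J)$. ∎

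*Proof of Theorem B.* All power series are taken modulo $z^{n+1}$. By (1-3), $h_{2\ell}-e_{2\ell}$ is a polynomial in generators of lower degree. So the $h_{2\ell}$ are polynomial generators over $\mathbb Q$.

Use (F2) to identify $e_{2j}$ with $(\Omega\pi)_*b_{2j}$. This respects the values for $0\le j<k$, because $\gamma_\lambda(t)$ fixes $v^0$ when $\lambda\in\mathbb CP^{k-1}$. The diagonal of $\mathbb CP^n$ shows that $E(z)$ has coproduct $E(z)\otimes E(z)$. The coefficients of its logarithm are therefore primitive.

Formula (1-2) says that $D_{2\ell}E(z)=z^\ell E(z)$. Hence $D_{2\ell}\log E(z)=z^\ell$, which means

$$
D_{2\ell}=\frac{\partial}{\partial h_{2\ell}} . \tag{4-2}
$$

So $\partial/\partial h_{2\ell}$ preserves the integral ring, and the Poisson bracket is defined over $\mathbb Z$. Since $E(z)$ has constant term $1$, the series $\sum_\ell dh_{2\ell}\,z^\ell=E(z)^{-1}dE(z)$ has integral coefficients, and $\omega$ is defined over $\mathbb Z$ as well. Substituting (4-2) into (4-1) gives $\{F,F'\}=[F,F']_\omega$. ∎

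*Proof of Corollary C.* Over $\mathbb Q$, the algebra is the tensor product of the algebras $\Lambda(\alpha_{2\ell+1})\otimes\mathbb Q[h_{2\ell}]$ for $k\le\ell\le n$. By (4-2),

$$
\Delta=\sum_{\ell=k}^n\frac{\partial}{\partial\alpha_{2\ell+1}}\frac{\partial}{\partial h_{2\ell}},
$$

which is the operator of a tensor product of BV algebras. Theorem A, applied with both $k$ and $n$ equal to $\ell$, identifies the $\ell$-th factor with $\mathbb H_*(LS^{2\ell+1})\otimes\mathbb Q$. ∎
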